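\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\st}{\mathfrak{st}}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\lch}{lch}
\DeclareMathOperator{\ch}{charge}

\title{Knuth classes in affine type A via row insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chmutov-Lewis-Pylyavskyy description of the Knuth
classes of affine permutations. Their monodromy theorem and their charge
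criterion both follow from one statement about periodic lattice walks, to which
the problem is reduced by ordinary row insertion.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cells and molecules}
Kazhdan and Lusztig \cite{KL} attached to every Coxeter group a directed graph
on its elements. The strongly connected components of this graph, the
\emph{cells}, carry representations of the Hecke algebra. If one keeps only the
edges that run in both directions, each cell falls into pieces, which Stembridge
\cite{Ste} calls \emph{molecules}.

\subsection{Finite type A}
In the symmetric group the two-way edges are the Knuth moves. By Knuth's theorem
\cite{Knu}, a molecule therefore consists of the permutations with a given
Robinson-Schensted insertion tableau. These sets are also the cells.

\subsection{Affine type A}
Shi \cite{Shi} showed that the cells of the affine symmetric group are indexed
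by tabloids. The Affine Matrix-Ball Construction (AMBC) of Chmutov, Pylyavskyy,
and Yudovina \cite{CPY} refines this by encoding an affine permutation as a
triple $(P,Q,\rho)$ of two tabloids and an integer vector. A cell may now
contain infinitely many molecules. These were determined by Chmutov, Lewis, and
Pylyavskyy \cite{CLP}, who found how Knuth moves can change $\rho$ while
restoring $Q$ (the \emph{monodromy}), and which $Q$ they can reach (a congruence
on \emph{charge}).

McDonough, Pylyavskyy, and Wang \cite{MPW} extended the charge criterion to
tensor products of Kirillov-Reshetikhin crystals; like \cite{CLP}, they bound
the number of components from above and from below. Kwon and Lee \cite{KwL}
related AMBC to crystals of extremal weight modules. Y.~Zhang \cite{Zha},
building on \cite{CLP}, studied monodromy for the dual correspondence of Huang
and S.~W.~Zhang \cite{HZ}.

\subsection{Summary of results}
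We reprove the classification of \cite{CLP} in full. We show
(Theorem~\ref{thm:classes}) that
\[
P, \qquad \sum_i \rho_i, \qquad\text{and}\qquad
\rho_{i+1}-\rho_i+\lch_i(Q) \quad
\text{(for rows $i$, $i+1$ of equal length)}
\]
form a complete set of invariants for Knuth equivalence; here $\lch_i$ is the
local charge. The monodromy theorem \cite[Thm.~7.28]{CLP} is
Theorem~\ref{thm:monodromy} below, and the charge criterion
\cite[Thm.~8.6]{CLP} is Theorem~\ref{thm:components}.

Two observations shorten the proof. The first is that a step of AMBC is what row
insertion eventually does to the sequence $w(s+1),w(s+2),\dots$, for any $s$.
The effect of a Knuth move on $(P,Q,\rho)$ can then be read off from the finite
theory, with no case analysis of channels or zig-zags. The idea of inserting a
periodic sequence is due to Pak \cite{Pak}, and it is used in \cite[\S7]{CPY} to
obtain Shi's tabloid. To control $\rho$ as well, we prove that insertion selects
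exactly the southwest channel numbering (Lemma~\ref{lem:numbering}).

The second observation is that $(Q,\rho)$ is a periodic lattice walk, with
starting point $\rho$ and steps given by $Q$. Moving the base point along the
walk keeps track of all changes of weight. This replaces the combing procedure,
the explicit column rebases and cycles with their weight computations, and the
Diophantine lemma of \cite[\S7]{CLP}. It also replaces the case analysis of
charge in \cite[\S8]{CLP}.

Section~\ref{sec:background} lists everything that we quote: three classical
facts about insertion, and the facts from \cite{CPY} that make AMBC a
well-defined injective map. No result of \cite{CLP} is used.
Section~\ref{sec:knuth} passes from permutations to walks.
Sections~\ref{sec:charge} and~\ref{sec:monodromy} classify the walks, and
Section~\ref{sec:components} treats tabloids.

\section{Background}
\label{sec:background}

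\subsection{Notation}
Fix $n\geqslant 3$ (see Remark~\ref{rmk:small} for smaller $n$). Write
$[t]=\{1,\dots,t\}$ and $\ol{t}=t+n\Z$, and let $|v|$ denote the sum of the
coordinates of a vector $v$.

A \emph{partial permutation} is an injection $w$ from a union of residue classes
to $\Z$ such that $w(t+n)=w(t)+n$. If the domain is $\Z$, we call $w$ an
(extended affine) \emph{permutation}. The \emph{window of $w$ at $s$} is the
word $w(s+1)\cdots w(s+n)$, with undefined values left out. The \emph{balls} of
$w$ are the cells $(t,w(t))$ of a $\Z\times\Z$ matrix, whose row indices grow to
the south and whose column indices grow to the east. We write $b<b'$ if $b$ is
strictly north and strictly west of $b'$, and \emph{chain} refers to this order.
\emph{Translation} means translation by a multiple of $(n,n)$.

Throughout, $\lambda$ is a partition of $n$ with $\ell$ rows, and
\[
I=\{i\in[\ell-1] : \lambda_i=\lambda_{i+1}\}.
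\]
Thus $[\ell]\smallsetminus I$ is the set of column lengths of $\lambda$. A
\emph{tabloid} $T$ of shape $\lambda$ is a division of $\Z/n\Z$ into rows
$T_1,\dots,T_\ell$ of sizes $\lambda_1,\dots,\lambda_\ell$. Let
$\epsilon_1,\dots,\epsilon_\ell$ be the standard basis of $\Z^\ell$, and let
$e_a=\epsilon_1+\dots+\epsilon_a$. Every $v\in\Z^\ell$ has the expansion
\begin{equation}
\label{eq:basis}
v=\sum_{a=1}^{\ell}(v_a-v_{a+1})\,e_a, \qquad\text{where } v_{\ell+1}=0.
\end{equation}

\subsection{The Robinson-Schensted correspondence}
For words in a totally ordered alphabet, the \emph{Knuth move} $\kappa_t$ makes
one of the replacements
\begin{equation}
\label{eq:knuth}
xzy\leftrightarrow zxy \quad (x\leqslant y<z), \qquad\qquad
yxz\leftrightarrow yzx \quad (x<y\leqslant z)
\end{equation}
in positions $t-1,t,t+1$; it is undefined if none applies. In other words, rank
the three letters, breaking ties from left to right, and exchange the smallest
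with the largest provided that they are adjacent. We write $\equiv$ for the
resulting \emph{Knuth equivalence} of finite words.

\emph{When the letters are indices of rows of a tableau or tabloid, we always
order them by height:} $\ell\prec\dots\prec2\prec1$. Such a word is a
\emph{lattice word} if, for each $i$, every prefix contains at least as many
$i$'s as $(i+1)$'s. For any word $u$, let $\rec(u)$ be the lattice word whose
$t$-th letter is the row in which the $t$-th step of the row insertion of $u$
creates a box. It encodes the recording tableau. We use the following classical
facts.

\begin{enumerate}
\item[(F1)] \cite{Sch} When distinct letters are inserted into an initially
empty row, each enters the $j$-th box, where $j$ is the length of a longest
increasing subsequence ending at that letter.
\item[(F2)] \cite{Knu}, \cite[Ch.~2--3]{Ful} Two words are Knuth equivalent if
and only if they have the same insertion tableau. Every tableau is the insertion
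tableau of its reading word, which lists the rows from bottom to top.
\item[(F3)] \cite[\S2]{Hai} The move $\kappa_t$ is defined on $u$ if and only if
it is defined on $\rec(u)$, and then $\rec(\kappa_tu)=\kappa_t\rec(u)$.
\end{enumerate}

In its usual form, (F3) says that $\kappa_t$ acts on the recording tableau by an
elementary dual equivalence: of the entries $t-1,t,t+1$, the first and last in
reading order are exchanged, provided that $t$ is one of them. This is the same
statement, because reading order ranks the positions of $\rec(u)$ by $\prec$,
with ties broken from left to right. Repeated letters in $u$ are handled by
standardization.

Among permutations with a fixed insertion tableau, every recording tableau of
that shape occurs. Hence (F2) and (F3) imply that
\begin{equation}
\label{eq:lattice}
\text{all lattice words of content $\lambda$ are Knuth equivalent.}
\end{equation}

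\subsection{The Affine Matrix-Ball Construction}
We follow \cite[\S3]{CPY}.

\subsubsection{Streams}
A \emph{stream} is a nonempty translation-invariant chain of cells. Its
\emph{density} is the number of its translation classes. List the rows that it
occupies as $\dots<q(0)\leqslant0<q(1)<\cdots$ and the columns as
$\dots<p(0)\leqslant0<p(1)<\cdots$. The stream then equals
$\{(q(j),p(j+a)):j\in\Z\}$ for a unique integer $a$, its \emph{altitude}.

\subsubsection{The southwest channel numbering}
Let $w$ be a nonempty partial permutation, and let $m$ be the greatest density
of a stream made of its balls. The streams of balls that attain this density are
the \emph{channels}. By \cite[Prop.~3.13]{CPY} there is a \emph{southwest
channel} $C=\{\dots<c_0<c_1<\cdots\}$, characterized by the property that every
channel contains, for each $j$, a ball weakly northeast of $c_j$. For a ball
$b$, put
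\[
d(b)=\max\{\,j+k : \text{there is a chain of balls }
c_j=b_0<b_1<\dots<b_k=b\,\}.
\]
The maximum is finite \cite[Prop.~3.9]{CPY}. Reindexing $C$ adds a constant to
$d$, which has no effect on the construction.

By definition, $d$ increases strictly along chains and $d(b+(n,n))=d(b)+m$.
Moreover $d(c_j)=j$. Indeed, $d(c_j)-j$ is nonnegative, weakly increasing, and
periodic, hence constant, and a chain attaining the maximum gives
$j+k=d(b)\geqslant d(c_j)+k$.

\subsubsection{The algorithm}
The balls with a given value of $d$ form an antichain
$(t_1,y_1),\dots,(t_k,y_k)$, where $t_1<\dots<t_k$ and $y_1>\dots>y_k$. Its
\emph{outer corner-posts} are $(t_2,y_1),\dots,(t_k,y_{k-1})$, and its
\emph{back corner-post} is $(t_1,y_k)$. As the value of $d$ varies, the outer
corner-posts form a partial permutation $\fw(w)$, and the back corner-posts form
a stream $\st(w)$. Each row occupied by $w$ is occupied by exactly one of the
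two.

For a permutation $w$, apply $\fw$ until nothing remains. Let $P_i$, $Q_i$, and
$\rho_i$ be the column residues, the row residues, and the altitude of the
\emph{$i$-th stream} $\st(\fw^{i-1}(w))$. Then $P$ and $Q$ are tabloids of a
common shape, the \emph{shape of $w$}, and the map $w\mapsto(P,Q,\rho)$ is
injective \cite[\S\S3, 5]{CPY}. We need injectivity only for
Theorem~\ref{thm:classes}.

\section{Knuth moves under AMBC}
\label{sec:knuth}

This section shows that Knuth moves on a permutation correspond exactly to Knuth
moves on a lattice walk. The result, Theorem~\ref{thm:moves}, restates the
transformation rule and the covering property of \cite[\S3]{CLP} for
permutations.

\subsection{Walks}

\begin{defn}
A \emph{walk} of shape $\lambda$ is a map $\gamma:\Z\to\Z^\ell$ such that
$\gamma(t+n)=\gamma(t)+\lambda$ and each difference $\gamma(t)-\gamma(t-1)$ is a
basis vector $\epsilon_{r(t)}$. We call $r$ its \emph{step sequence} and
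$r(s+1)\cdots r(s+n)$ its \emph{window at $s$}.
\end{defn}

We identify a walk with the pair $(Q,\rho)$, where $Q_i=\{\ol{t}:r(t)=i\}$ and
$\rho=\gamma(0)$. Every pair of a tabloid and a vector arises once. For a
permutation $w$, let $\gamma^w$ be the walk $(Q(w),\rho(w))$. If $p$ lists the
columns of the $i$-th stream as above, then
\begin{equation}
\label{eq:meaning}
\text{the last cell of the $i$-th stream in rows $\leqslant s$ lies in column
$p(\gamma^w_i(s))$.}
\end{equation}
For $s=0$ this is the definition of altitude, and both the cell and
$\gamma_i^w(s)$ advance by one whenever $s$ reaches a row of the stream.

\subsection{Knuth moves}
On a permutation $w$, the move $\kappa_t$ applies \eqref{eq:knuth} to
$w(t-1)w(t)w(t+1)$ and to all translates of this triple. On a tabloid it does
the same to the sequence $r$. On a walk it does the same to $r$ and keeps
$\gamma(t-2)$ fixed. Thus, if the move exchanges steps $k$ and $k+1$, the only
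points of the walk that change are the $\gamma(j)$ with $j\in\ol{k}$. In all
three cases we write $\sim$ for the Knuth equivalence generated by these moves.

\begin{rmk}
In \cite{CLP}, a Knuth move on tabloids is an exchange of $\ol{k}$ and
$\ol{k+1}$ that replaces the set $\tau=\{\ol{t}:r(t)\succ r(t+1)\}$ by a set
incomparable with it. The two definitions agree. An exchange that turns
$r(k)r(k+1)=zx$ into $xz$, with $x\prec z$, removes $\ol{k}$ from $\tau$. It
adds an element to $\tau$ exactly when $x\preceq r(k+2)\prec z$ or
$x\prec r(k-1)\preceq z$, and these are the two cases of \eqref{eq:knuth}.
\end{rmk}

\begin{thm}
\label{thm:moves}
Let $w$ be a permutation. The move $\kappa_t$ is defined on $w$ if and only if
it is defined on $\gamma^w$. In that case $P(\kappa_tw)=P(w)$ and
$\gamma^{\kappa_tw}=\kappa_t\gamma^w$.
\end{thm}

\subsection{The proof of Theorem \ref{thm:moves}}
Fix an integer $s$. In the three lemmas below, $w$ is a nonempty partial
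permutation. For a ball $b$ in a row $>s$, let $L(b)$ be the greatest number of
balls in a chain that lies in rows $>s$ and ends at $b$.

\begin{lemma}
\label{lem:numbering}
For a suitable indexing of the southwest channel, $L(b)=d(b)$ for all but
finitely many balls $b$ in rows $>s$.
\end{lemma}

\begin{proof}
By periodicity, a ball in row $t$ has $d=mt/n+O(1)$. Since $d$ increases along
chains,
\begin{equation}
\label{eq:growth}
\text{a chain of balls in rows $s+1,\dots,t$ has at most $mt/n+O(1)$ elements.}
\end{equation}
So the weakly increasing sequence $L(c_j)-j$ is bounded. Index $C$ so that it is
eventually $0$. Then $L(c_j)\leqslant j$ whenever $c_j$ lies in a row $>s$, with
equality for large $j$.

For each translation class of balls, choose a chain $c_j=b_0<\dots<b_k=b$ with
$d(b)=j+k$. Once this chain is translated far enough south, it gives
$L(b)\geqslant L(c_j)+k=d(b)$. Thus $L\geqslant d$ with finitely many
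exceptions.

For the reverse inequality, call a ball $b$ \emph{low} if it is strictly
southwest of $c_{d(b)}$. Any other ball $b$ is weakly northeast of $c_{d(b)}$,
since the two lie in one antichain. No channel consists of low balls: it has a
ball $b$ weakly northeast of $c_0$, and $c_{d(b)}$ cannot be strictly northeast
of $c_0$. The low balls therefore form a partial permutation that is empty or
has channels of density at most $m-1$. Applying \eqref{eq:growth} to it, we see
that a chain of low balls in rows $s+1,\dots,t$ has at most $(m-1)t/n+O(1)$
elements.

Now let $b$ lie in row $t$, with $t$ large, and take a chain
$b_1<\dots<b_{L(b)}=b$ in rows $>s$. Since $L(b)\geqslant d(b)=mt/n+O(1)$, some
ball of this chain is not low. Let $b_i$ be the first such ball, and let
$j=d(b_i)$. Then $c_j$ is weakly south of $b_i$, so it lies in a row $>s$. If
$i>1$, then $b_{i-1}$ is strictly north of $b_i$, and hence of $c_j$. Being low,
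it is also strictly west of $c_{d(b_{i-1})}$, and hence of $c_j$. So
$b_1<\dots<b_{i-1}<c_j$ is a chain, and $i\leqslant L(c_j)\leqslant j$.
Therefore
\[
d(b)\geqslant d(b_i)+L(b)-i=L(b)+j-i\geqslant L(b). \qedhere
\]
\end{proof}

The familiar dictionary between shadow lines and bumping \cite{Vie} now applies.

\begin{lemma}
\label{lem:insertion}
Insert $w(s+1),w(s+2),\dots$ into an initially empty row, skipping undefined
values. The following holds for all large $t$ in the domain of $w$. If
$\fw(w)(t)$ is defined, then $w(t)$ bumps it. Otherwise $w(t)$ opens a new box,
and $(t,y)\in\st(w)$, where $y$ is the last letter ever to occupy that box.
\end{lemma}

\begin{proof}
By (F1), the successive occupants of box $j$ are the columns of the balls with
$L=j$, read from north to south. Since $d$ is bounded above on rows
$\leqslant s$, Lemma~\ref{lem:numbering} shows that for large $j$ these are
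exactly the balls $(t_1,y_1),\dots,(t_k,y_k)$ with $d=j$. So the box opens at
time $t_1$, loses $y_{i-1}$ at time $t_i$ for $i>1$, and ends up holding $y_k$.
This matches the definition of the corner-posts.
\end{proof}

\begin{ex}
Let $n=7$, and let $w$ have window $1,2,17,5,14,18,20$ at $s=0$, as in
\cite[\S3]{CPY}. After one window the row is $1,2,5,14,18,20$. The next letters
$8,9,24,12,21,25,27$ bump $14,18,-,20,24,-,-$, and this pattern repeats. The
three new boxes end up holding $15,16,19$. Thus $\st(w)$ consists of the
translates of $(10,15)$, $(13,16)$, $(14,19)$, which gives
$P_1=\{\ol1,\ol2,\ol5\}$, $Q_1=\{\ol3,\ol6,\ol7\}$, and $\rho_1=3$.
\end{ex}

\begin{lemma}
\label{lem:step}
Let $w'$ be a partial permutation whose window at $s$ is Knuth equivalent to
that of $w$.
\begin{enumerate}
\item[(a)] The streams $\st(w)$ and $\st(w')$ occupy the same columns, and their
last cells in rows $\leqslant s$ lie in the same column.
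\item[(b)] There is a finite increasing row $U$ such that, when the window of
$w$ at $s$ is inserted into $U$, the letter $w(t)$ bumps $\fw(w)(t)$ if this is
defined and bumps nothing otherwise. The same row $U$ has this property for
$w'$.
\item[(c)] The windows of $\fw(w)$ and $\fw(w')$ at $s$ are Knuth equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the insertion of Lemma~\ref{lem:insertion} for $w$ and for $w'$. The words
inserted up to time $s+kn$ are concatenations of $k$ shifted windows, so they
are Knuth equivalent. By (F2), both runs have the same row $R_k$ at that time.
Letting $k$ grow, we see that the last occupant $z_j$ of box $j$ is also the
same in both runs.

By Lemma~\ref{lem:insertion}, the columns of either stream are, from some point
on, the numbers $z_j$. Also, for large $k$, the last cell of either stream in
rows $\leqslant s+kn$ lies in column $z_j$, where $j$ is the length of $R_k$.
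Translation gives (a). For (b), take $k$ large and subtract $kn$ from the
entries of $R_k$. Finally, by (F2), inserting either window into the one-row
tableau $U$ yields the same tableau. Its rows below the first form the insertion
tableau of the word of bumped letters, so (b) and (F2) give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
Let $w'=\kappa_tw$ if this is defined, and $w'=w$ otherwise. Take $s=t-2$, so
that the windows $u$ and $u'$ of $w$ and $w'$ at $s$ are Knuth equivalent. By
part (c), Lemma~\ref{lem:step} applies at every step of AMBC, and the two runs
stop after the same number $\ell$ of steps. Part (a) and \eqref{eq:meaning} give
\[
P(w')=P(w)\qquad\text{and}\qquad\gamma^{w'}(s)=\gamma^w(s).
\]

Part (b) provides rows $U_1,\dots,U_\ell$, which we stack into a tableau as
follows. Let $M$ bound their lengths, and choose integers $a_1<\dots<a_\ell$
below all letters of $u$ and of the $U_i$. Put $(\ell-i)M$ copies of $a_i$ in
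front of $U_i$. Then all of row $i+1$ sits under copies of $a_i$, so the rows
form a semistandard tableau. Let $x$ be its reading word.

Insert $u$ into this tableau. The added letters are too small to be bumped. So
$w(j)$ bumps $\fw(w)(j)$, which bumps $\fw^2(w)(j)$, and so on, and the process
stops in the row $i$ for which $\ol{j}\in Q_i(w)$. Hence the last $n$ letters of
$\rec(xu)$ form the window of $\gamma^w$ at $s$. In the same way, the last $n$
letters of $\rec(xu')$ form the window of $\gamma^{w'}$ at $s$. The theorem now
follows from (F3), applied to $xu$ at the first three positions of $u$.
\end{proof}

\section{Charge}
\label{sec:charge}

Here we define the invariants of a walk and express them through local charge.
Treating a word as a walk and taking extreme values of coordinate differences is
borrowed from Littelmann's path model \cite{Lit}.

\subsection{Level and gaps}

\begin{defn}
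The \emph{level} of a walk $\gamma$ is $|\gamma(0)|$. For $i\in I$ the function
$\gamma_{i+1}-\gamma_i$ is periodic, and we call its maximum the \emph{gap}
$g_i(\gamma)$.
\end{defn}

\begin{lemma}
\label{lem:invariants}
Knuth moves preserve the level and the gaps.
\end{lemma}

\begin{proof}
The level equals $|\gamma(t)|-t$ for every $t$, and a move fixes some
$\gamma(t)$. Next, a move changes $f=\gamma_{i+1}-\gamma_i$ only at the points
between two exchanged steps. If one of the two steps is neither $i$ nor $i+1$,
then the value of $f$ at such a point equals its value at a neighboring point,
both before and after the move. Otherwise, writing $-$ for $i$ and $+$ for
$i+1$, the move is $(+,-,+)\leftrightarrow(-,+,+)$ or
$(-,+,-)\leftrightarrow(-,-,+)$. Along these three steps $f$ attains its maximum
at the end in the first case, and at the start in the second. Neither point
moves.
\end{proof}

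\subsection{A formula for the gaps}

\begin{defn}[{\cite[\S\S5, 8]{CLP}}]
Let $T$ be a tabloid of shape $\lambda$, with its rows viewed as subsets of
$[n]$, and let $i\in I$. Take the entries $a$ of $T_i$ in increasing order.
Match each with the smallest free entry of $T_{i+1}$ that exceeds $a$. If there
is none, match it with the smallest free entry, and say that the pair
\emph{wraps}. The \emph{local charge} $\lch_i(T)$ is the number of pairs that
wrap, and
\[
\ch(T)=\sum_{i\in I}i\cdot\lch_i(T).
\]
\end{defn}

The next lemma is a form of the usual bracketing description of local charge;
compare \cite[\S2]{KP}.

\begin{lemma}
\label{lem:gap}
For $i\in I$, the walk $(T,\rho)$ has $g_i=\rho_{i+1}-\rho_i+\lch_i(T)$.
\end{lemma}

\begin{proof}
Let $h(t)=\#(T_{i+1}\cap[t])-\#(T_i\cap[t])$ for $0\leqslant t\leqslant n$. We
must show that $\max h=\lch_i(T)$. At least $h(t)$ entries of $T_{i+1}\cap[t]$
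have a partner greater than $t$, so $h(t)\leqslant\lch_i(T)$. If no pair wraps,
equality holds at $t=0$.

Otherwise, pause when the first entry $a$ is about to wrap, and let $t<a$ be the
largest free entry of $T_{i+1}$. All remaining pairs wrap, so $\lch_i(T)$ is the
number of free entries of $T_{i+1}$. The entries of $T_i\cap[t]$ are already
matched, and their partners lie in $[t]$ because $t$ was available to them.
Conversely, each matched entry of $T_{i+1}\cap[t]$ has a smaller partner. Hence
$h(t)$ also counts the free entries.
\end{proof}

\section{Monodromy}
\label{sec:monodromy}

We show that level and gaps are the only invariants of a walk, and then return
to permutations.

\subsection{Knuth classes of walks}

\begin{prop}
\label{prop:walks}
Two walks of shape $\lambda$ are Knuth equivalent if and only if they have the
same level and the same gaps.
\end{prop}

We need a lemma of Lascoux and Sch\"utzenberger \cite[\S4]{LS}. Its short proof
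is also known (see \cite{ChM, CaM}), and we include it for completeness. A
\emph{rotation} replaces a word $xy$ by $yx$, where $x$ and $y$ are words.

\begin{lemma}
\label{lem:rotation}
Any two words of the same content are related by Knuth moves and rotations.
\end{lemma}

\begin{proof}
Call a word \emph{$k$-sorted} if the occurrences of the $k$ smallest letters of
the alphabet form a weakly increasing subword. Every word is $1$-sorted. When a
$k$-sorted word $u$ is inserted, none of these letters leaves the first row,
since a letter can be bumped only by a later and smaller one. So $u\equiv xy$ by
(F2), where $y$ is the first row and $x$ contains none of the $k$ smallest
letters. The rotation $yx$ is then $(k+1)$-sorted. Repeating, we reach the
weakly increasing word of the given content. All the steps are reversible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walks}]
One direction is Lemma~\ref{lem:invariants}. For the other, fix a level $N$. For
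$v\in\Z^\ell$ and a word $u$ of content $\lambda$, let $[v;u]$ be the walk that
is at $v$ at time $s=|v|-N$ and has window $u$ at $s$. These are exactly the
walks of level $N$. Knuth moves inside a window fix its starting point, and one
walk can be read from any of its points. Therefore
\begin{equation}
\label{eq:rules}
[v;u]\sim[v;u'] \ \text{ if } u\equiv u', \qquad\qquad
[v;xy]=[v+\operatorname{content}(x);\,yx].
\end{equation}

Fix a lattice word $u_0$ of content $\lambda$. By \eqref{eq:rules} and
Lemma~\ref{lem:rotation}, every walk of level $N$ is equivalent to some
$[v;u_0]$. Since $u_0$ is a lattice word, the gaps of $[v;u_0]$ are
$g_i=v_{i+1}-v_i$.

Let $a$ be a column length of $\lambda$, and let $x=12\cdots a$. Then
$\lambda-e_a$ is a partition, so there is a lattice word $y$ of that content.
Both $xy$ and $yx$ are lattice words of content $\lambda$, so
\eqref{eq:lattice} and \eqref{eq:rules} give
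\begin{equation}
\label{eq:column}
[v;u_0]\sim[v;xy]=[v+e_a;yx]\sim[v+e_a;u_0].
\end{equation}
If $[v;u_0]$ and $[v';u_0]$ have the same gaps, then \eqref{eq:basis} expresses
$v'-v$ as an integer combination of the $e_a$ with $a\notin I$. These $a$ are
column lengths, so the two walks are equivalent by \eqref{eq:column}.
\end{proof}

Relation \eqref{eq:column} plays the part of the column cycles of
\cite[\S7]{CLP}.

\begin{ex}
Let $\lambda=\langle2,1,1\rangle$, with column lengths $1$ and $3$, and let
$N=0$. Since $1231\equiv1213\equiv1123$, we have
\[
[v;1231]\sim[v;1123]=[v+e_1;1231], \qquad
[v;1231]=[v+e_3;1123]\sim[v+e_3;1231].
\]
Hence $[0;1231]\sim[3e_1-e_3;1231]$. Both windows start at time $0$, so the
tabloid is restored while $\rho$ changes by $3e_1-e_3=(2,-1,-1)$.
\end{ex}

\subsection{Knuth classes of permutations}
By Theorem~\ref{thm:moves}, the tabloid $P$ is constant on the Knuth class of a
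permutation $w$, and
\begin{equation}
\label{eq:onto}
\{\gamma^{w'}:w'\sim w\}=\{\gamma:\gamma\sim\gamma^w\}.
\end{equation}

\begin{thm}
\label{thm:classes}
Let $w$ and $w'$ be permutations with images $(P,Q,\rho)$ and $(P',Q',\rho')$
under AMBC, and let $\lambda$ be the shape of $w$. Then $w\sim w'$ if and only
if $P=P'$, $|\rho|=|\rho'|$, and
\[
\rho_{i+1}-\rho_i+\lch_i(Q)=\rho'_{i+1}-\rho'_i+\lch_i(Q')
\qquad\text{for all } i\in I.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:walks} and Lemma~\ref{lem:gap}, the conditions say that
$P=P'$ and $\gamma^w\sim\gamma^{w'}$. So they are necessary. If they hold, then
\eqref{eq:onto} gives some $w''\sim w$ with the same triple as $w'$, and
$w''=w'$ because AMBC is injective.
\end{proof}

\begin{defn}
The \emph{monodromy group} of a permutation $w$ is
\[
G_w=\{\rho(w')-\rho(w) : w'\sim w \text{ and } Q(w')=Q(w)\}.
\]
\end{defn}

\begin{thm}[{\cite[Thm.~7.28]{CLP}}]
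\label{thm:monodromy}
For every permutation $w$ of shape $\lambda$,
\[
G_w=\Bigl\{\,\sum_{a\in[\ell]\smallsetminus I}z_ae_a \ :\ z_a\in\Z,\
\sum_{a\in[\ell]\smallsetminus I}a\,z_a=0\,\Bigr\}.
\]
\end{thm}

\begin{proof}
Write $\gamma^w=(Q,\rho)$. By \eqref{eq:onto}, we have $\alpha\in G_w$ if and
only if $(Q,\rho+\alpha)\sim(Q,\rho)$. By Proposition~\ref{prop:walks}, this
means that $|\alpha|=0$ and $\alpha_i=\alpha_{i+1}$ for all $i\in I$. Now apply
\eqref{eq:basis}, noting that $|e_a|=a$.
\end{proof}

\section{Components of KL DEGs}
\label{sec:components}

It remains to forget the weight. The \emph{Kazhdan-Lusztig dual equivalence
graph} (KL DEG) $\A_\lambda$ has the tabloids of shape $\lambda$ as vertices and
the Knuth moves as edges. Let $d_\lambda$ be the greatest common divisor of the
column lengths of $\lambda$.

\begin{thm}[{\cite[Thm.~8.6]{CLP}}]
\label{thm:components}
Two tabloids $T$ and $T'$ of shape $\lambda$ are joined by a path in
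$\A_\lambda$ exactly when $\ch(T)\equiv\ch(T')\pmod{d_\lambda}$.
\end{thm}

\begin{proof}
A move is defined on a walk exactly when it is defined on its tabloid. So
$T\sim T'$ if and only if $(T,0)\sim(T',\rho)$ for some
$\rho=\sum_{a=1}^{\ell}z_ae_a$ in $\Z^\ell$. By Proposition~\ref{prop:walks} and
Lemma~\ref{lem:gap}, these two walks are equivalent if and only if
\[
z_i=\lch_i(T')-\lch_i(T) \ \text{ for all } i\in I,
\qquad\text{and}\qquad \sum_{a=1}^{\ell}a\,z_a=0.
\]
Substituting the first condition into the second leaves
\[
\ch(T)-\ch(T')=\sum_{a\in[\ell]\smallsetminus I}a\,z_a.
\]
This has an integer solution if and only if $d_\lambda$ divides the left side.
\end{proof}

\begin{rmk}
\label{rmk:small}
Nothing is lost by assuming $n\geqslant3$. For $n=1$ there are no moves and the
theorems are trivial. The case $n=2$ has to be excluded in \cite{CLP} as well:
the two tabloids of shape $\langle1,1\rangle$ have incomparable sets $\tau$, and
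so would be adjacent, although their charges are $0$ and $1$ and $d_\lambda=2$.
\end{rmk}

\end{document}
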